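\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\mumax}{\mu_{\max}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Pull-based load distribution with multiple routers:\\
a short proof of asymptotic optimality, and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Stolyar's model of $n$ heterogeneous servers, with finite or infinite buffers, fed by $R$ equally loaded routers under the PULL algorithm. We give a short proof that, at any sub-critical load, the system is stable for large $n$, its steady-state queue length profile converges to the equilibrium one, and the probability of waiting or blocking vanishes. In fact this probability is $O(1/n)$. The proof consists of computing the drifts of three explicit functions. It uses neither coupling nor fluid limits.

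The original limit theorem also asserts that pull-messages become equally split among the routers. We show that this assertion is false whenever $R\ge 2$, for both versions of PULL: the split remains random, and is equal only on average. We prove the theorem with this one assertion corrected.
\end{abstract}

\section{Introduction}

In a large service system, jobs are often assigned to servers by several routers, which do not talk to each other and do not know the server speeds. The PULL algorithm of \cite{St17} is designed for this setting. A server that runs out of work leaves a \emph{pull-message} at a random router. A router spends one of its messages on each arriving customer. If it has none, it blocks the customer (version PULL-1) or picks a server at random (version PULL-2).

Paper \cite{St17} studies this algorithm with $R$ fixed and the number of servers $n\to\infty$. It states that the system is stable for large $n$ \cite[Theorem 3]{St17}, and that the scaled steady state converges to a point $s^*$ \cite[Theorem 4]{St17}. At $s^*$ nobody waits, each server pool has a specified occupancy, and all routers hold equal shares of the messages. (We refer throughout to the arXiv version of \cite{St17}.)

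Our purpose is to give a simple proof of these results. One of their assertions cannot be proved, because it is false. The {\bf main results} are as follows; see Theorems~\ref{thm-stab}--\ref{thm-split}.
\begin{itemize}
\item The system is stable for large $n$. In steady state, the probability of waiting or blocking is $O(1/n)$, and the mean total number of waiting customers is $O(1)$.
\item The steady state converges to $s^*$ in every respect except the routers' shares of the messages. These shares have mean $1/R$. For $R=1$ this is exactly \cite[Theorem 4]{St17}.
\item For $R\ge2$ the shares do not converge to $1/R$, so \cite[Theorem 4]{St17} fails as stated. In the limit each share has a bounded density. Under PULL-1 the vector of shares is uniform on the simplex.
\end{itemize}
All the assumptions are those of \cite{St17}, and no result of that paper is used. Some comments on the method are in order.
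\begin{itemize}
\item The proofs in \cite{St17} combine a monotone coupling, a compactified state space, an analysis of fluid sample paths, and a characterization of instability. The coupling does not exist for $R\ge 2$ (Section~\ref{sec-false}). We need none of these tools.
\item Stability and asymptotic optimality come from one inequality, Lemma~\ref{lem-G}. The idea is that an empty router causes harm only by adding to the queues, while it also reduces the imbalance among routers. If many servers are idle, the second effect pays for the first. If few are idle, the system drains because the load is sub-critical.
\item The pool occupancies come from one more test function: the logarithm of the stationary distribution under PULL-1. It also works for PULL-2, because the two versions differ only through events that Lemma~\ref{lem-G} shows to be rare.
\end{itemize}

Pull-based routing, also called join-idle-queue, goes back to \cite{BB08,G11}. Its asymptotic optimality for one router and heterogeneous servers was proved in \cite{St15}, by monotonicity. After \cite{St17}, the work closest to ours is that of van der Boor, Borst and van Leeuwaarden \cite{BBL17}, on identical servers and several routers. They represent the blocking system as a closed Jackson network, and they note that the fluid model has a continuum of fixed points when the least loaded routers tie. The example in Section~\ref{sec-false} can be read off from their product formula, although we have not seen its conflict with \cite{St17} pointed out. The product form in Section~\ref{sec-unit} is a standard multiclass version of theirs; cf.\ \cite{Kelly}, and \cite{BC21} for one router.

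The ingredients of our test functions have precedents. The squared distance from the diagonal is basic to the drift method of Eryilmaz and Srikant \cite{ES12}. Functions that switch between the number of waiting customers and the number of idle servers are used by Liu and Ying \cite{LY20,LY25}, for one router and finite buffers. Drift estimates for one router, identical servers and infinite buffers appear in \cite{You26}. Lyapunov functions derived from a reversible measure, or from relative entropy, are familiar in mean-field theory \cite{Tibi,BDFR}. The argument of Section~\ref{sec-split} is a discrete form of Tanaka's formula.

\subsection{Basic notation}

We write $y^+=\max\{y,0\}$, $\ind\{\cdot\}$ for an indicator, and $\Rightarrow$ for convergence in distribution. The letter $C$ stands for a positive constant that may change from one occurrence to the next. It depends on the model parameters, but not on $n$ or on the state. We take $n\ge2$. Unless a time argument is shown, $\pr$ and $\E$ refer to the stationary distribution.

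\subsection{Paper organization}

Section~\ref{sec-model} contains the model, the theorems and the counterexample. Section~\ref{sec-drift} proves the main drift inequality, and Section~\ref{sec-unit} solves the system under PULL-1. The three theorems are proved in Sections~\ref{sec-stab}, \ref{sec-limit} and \ref{sec-split}. Section~\ref{sec-concl} concludes.

\section{Model and main results}
\label{sec-model}

\subsection{Model structure}

There are $n$ servers, divided into pools $j=1,\dots,J$. A server in pool $j$ works in first-come-first-serve order, with independent exponential service times of rate $\mu_j>0$. It has room for $B_j\in\{1,2,\dots,\infty\}$ customers, including the one in service; a customer sent to a full server is blocked. Routers $r=1,\dots,R$ receive independent Poisson streams of customers, each of rate
\[
a=\lambda n/R .
\]

\subsection{Asymptotic regime}

Pool $j$ has $\beta_j n$ servers, where $\beta_j>0$ and $\sum_j\beta_j=1$; as in \cite{St17}, these pool sizes are taken to be integers. We let $n\to\infty$ with $R$, $J$, $\lambda$, $\beta_j$, $\mu_j$, $B_j$ fixed, and assume
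\begin{equation}\label{eq-load}
0<\lambda<\sum_j\beta_j\mu_j .
\end{equation}

\subsection{PULL routing algorithm}

\begin{definition}[PULL \cite{St17}]
On becoming idle, a server places a message at a uniformly chosen router. The message is deleted as soon as that server gets a customer, from any router. A router holding messages sends an arriving customer to the owner of one of them, chosen uniformly. A router holding none is called \emph{empty}. An empty router blocks the customer under \emph{PULL-1}, and sends it to a server chosen uniformly among all $n$ under \emph{PULL-2}.
\end{definition}

Queues never form under PULL-1, so for that version we set all $B_j=1$, as in \cite{St17}. Statements about PULL apply to both versions.

\subsection{Main results}

The state $S$ lists the queue lengths $Q_i$, $1\le i\le n$, and the locations of the messages. It is a Markov chain. It is irreducible, since the state with all $Q_i=1$ can be reached from every state, and leads to every state. So with finite buffers it is ergodic for every $n$. Let
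\[
W_i=(Q_i-1)^+,\qquad W=\sum_i W_i,\qquad K=\text{number of empty routers}.
\]

\begin{thm}\label{thm-stab}
Under PULL, with arbitrary buffer sizes, the chain is ergodic for all sufficiently large $n$, and
\[
\E K\le C/n,\qquad \E W\le C .
\]
In particular, the steady-state probability that a customer waits or is blocked is at most $C/n$.
\end{thm}

Let $nx^n_{k,j}$ be the number of servers in pool $j$ with $Q_i\ge k$, and let $n\xi^n_{r,j}$ be the number of messages from pool $j$ at router $r$. The scaled state is $s^n=(x^n,\xi^n)$, and $s^n(\infty)$ is its stationary version. Its components lie in $[0,1]$. We use the topology of componentwise convergence, which is compact and is the one used in \cite{St17}.

The function $\sum_j\mu_j\beta_j/(1+\sigma\mu_j/\lambda)$ is strictly decreasing in $\sigma\ge0$. By \eqref{eq-load}, it equals $\lambda$ at exactly one point $\sigma^*$, and $\sigma^*>0$. Put
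\begin{equation}\label{eq-nu}
\nu_j=\frac{\beta_j}{1+\sigma^*\mu_j/\lambda}.
\end{equation}
Then $\sum_j\mu_j\nu_j=\lambda$ and $\mu_j\nu_j/(\beta_j-\nu_j)=\lambda/\sigma^*$ for all $j$, so these are the numbers $\nu_j$ of \cite{St17}. For a probability vector $u=(u_1,\dots,u_R)$, define the point $s^*(u)=(x^*,\xi^*(u))$ by
\[
x^*_{0,j}=\beta_j,\qquad x^*_{1,j}=\nu_j,\qquad x^*_{k,j}=0\ \ (k\ge2),\qquad
\xi^*_{r,j}(u)=u_r(\beta_j-\nu_j).
\]
Thus $u_r$ is the share of router $r$. The equilibrium point of \cite{St17} is $s^*=s^*(1/R,\dots,1/R)$, and \cite[Theorem 4]{St17} asserts that $s^n(\infty)\Rightarrow s^*$. The correct statement is the following.

\begin{thm}\label{thm-limit}
Under PULL, every subsequential limit in distribution of $s^n(\infty)$ has the form $s^*(U)$, where $U$ is an exchangeable random probability vector. Consequently,
\[
x^n(\infty)\Rightarrow x^*,\qquad \E s^n(\infty)\to s^* ,
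\]
and if $R=1$ then $s^n(\infty)\Rightarrow s^*$.
\end{thm}

\begin{thm}\label{thm-split}
Let $R\ge2$, and let $s^*(U)$ be a limit as in Theorem~\ref{thm-limit}.\\
(i) Under PULL, each $U_r$ has a bounded density. Hence $U_r>0$ and $U_r\neq 1/R$ almost surely, and no subsequence of $s^n(\infty)$ converges to $s^*$.\\
(ii) Under PULL-1, $U$ is uniformly distributed on the simplex. Hence $s^n(\infty)\Rightarrow s^*(U)$ along the whole sequence.
\end{thm}

\subsection{Why the split is not equal}
\label{sec-false}

The simplest case can be checked by hand. Take PULL-1 with one pool, $\mu_1=1$, $\lambda<1$ and $R=2$. Let $I_r$ be the number of messages at router $r$, and $X=n-I_1-I_2$. Each $I_r$ increases at rate $X/2$ and, when positive, decreases at rate $\lambda n/2$. Detailed balance gives the stationary distribution
\[
\pi(I_1,I_2)\ \propto\ (\lambda n)^X/X! ,
\]
which depends only on $I_1+I_2$. So, given $I_1+I_2=m$, the number $I_1$ is uniform on $\{0,\dots,m\}$. But $s^n(\infty)\Rightarrow s^*$ would force $I_1/(I_1+I_2)\Rightarrow1/2$.

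The error is in the monotonicity lemma, \cite[Lemma 5]{St17}, on which the proofs of both theorems of that paper rely. In the order used there, a smaller state has shorter queues and contains every message of the larger state, at the same router. Take one server and two routers. The state ``idle, with the message at router 1'' is smaller than the state ``busy, with one customer''. The probability that router 2 holds the message at time $t$ is $O(t^2)$ from the smaller state, and $\mu_1t/2+O(t^2)$ from the larger one. Therefore no coupling preserves the order. This obstruction does not arise for $R=1$.

\section{The generator. Main drift inequality}
\label{sec-drift}

\subsection{Transitions}

Fix $n$. Let $X_j=nx^n_{1,j}$ and $Y_j=nx^n_{2,j}$. Let $I_{r,j}=n\xi^n_{r,j}$, $I_r=\sum_jI_{r,j}$ and $I=\sum_rI_r$, so that $I$ is the number of idle servers. Put
\[
p_{r,j}=\frac{I_{r,j}}{I_r}\ \ (\text{with }0/0=0),\qquad
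q_j=\frac{\mu_jX_j}{\lambda n},\qquad M=\sum_j\mu_jY_j .
\]
There are four kinds of events.
\begin{itemize}
\item[(T1)] A service completion creates a message, and $I_{r,j}$ increases by one. For each $(r,j)$, the rate is $\mu_j(X_j-Y_j)/R=aq_j-\mu_jY_j/R$. It does not depend on $r$.
\item[(T2)] An arrival uses a message, and $I_{r,j}$ decreases by one. For each $(r,j)$, the rate is $ap_{r,j}$.
\item[(T3)] A service completion leaves the server busy, and $W$ decreases by one. The total rate is $M$.
\item[(T4)] A customer arrives at an empty router. The total rate is $aK$. Under PULL-1 nothing changes. Under PULL-2 each server is sent such customers at rate $aK/n$.
\end{itemize}
The total rate of the last two kinds is
\[
\Gamma=aK+M .
\]
Let $\mumin$ and $\mumax$ be the smallest and largest $\mu_j$, and let $\omega=\lambda+\mumax$. The total rate of all events is at most $\omega n$; in particular $\Gamma\le\omega n$.

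Denote the generator by $L$. We use two standard facts about a function $f\ge0$ of the state, which for us always grows at most quadratically in $W$.
\begin{itemize}
\item[(F1)] If $Lf\le-1$ outside a finite set, then the chain is ergodic. This is Foster's criterion \cite{MT93}.
\item[(F2)] If the chain is ergodic and $Lf$ is bounded above, then $\E Lf\ge0$ \cite{GZ08}. In particular, $\E Lg=0$ for every bounded function $g$.
\end{itemize}
(For (F2), Dynkin's formula gives $\int_0^t\E Lf(S(v))\,dv\ge-f(S(0))$ from any fixed initial state. Divide by $t$, let $t\to\infty$, and use Fatou's lemma.)

\subsection{The drift inequality}

\begin{lem}\label{lem-G}
There are a constant $c>0$, independent of $n$, and a function $G$ of the state, such that $W\le G\le W+Cn$, each transition changes $G$ by at most $C$, and
\[
LG\le C-c\,\Gamma .
\]
\end{lem}

\begin{proof}
Let $\delta=\frac12(\sum_j\beta_j\mu_j-\lambda)$ and $\epsilon=\delta/\mumax$. Define
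\[
G=W+h(I)+\frac{R}{\epsilon n}\,\Phi,\qquad
h(y)=\frac{((\epsilon n-y)^+)^2}{2\epsilon n},\qquad
\Phi=\sum_r Z_r^2,
\]
where $Z_r=I_r-I/R$. Since $\sum_rZ_r=0$, changing one $I_r$ by $\pm1$ changes $\Phi$ by $\pm2Z_r+1-1/R$. Also $\Phi\le n^2$, $h(I)\le \epsilon n/2$ and $|h'(I)|\le1$. This gives the bounds on $G$ and on its jumps. To bound the drift, put
\[
\theta=-h'(I)=\Big(1-\frac{I}{\epsilon n}\Big)^+\in[0,1].
\]

\emph{Step 1: the imbalance.} The terms $1-1/R$ contribute at most $\omega n$ to $L\Phi$. Consider the terms $\pm2Z_r$. Events (T1) contribute $0$, because their rate is the same for all $r$. Events (T2) contribute
\[
-2a\sum_{r:\,I_r>0}Z_r=2a\sum_{r:\,I_r=0}Z_r=-\frac{2aKI}{R}.
\]
Events (T4) contribute $0$ under PULL-1, and $-2(aK/n)\sum_rI_rZ_r=-2aK\Phi/n\le0$ under PULL-2. Since $I/(\epsilon n)\ge1-\theta$, we obtain
\begin{equation}\label{eq-step1}
\frac{R}{\epsilon n}\,L\Phi\le C-2(1-\theta)\,aK .
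\end{equation}

\emph{Step 2: the queues.} Only (T3) and (T4) change $W$, so $LW\le aK-M$. Next, $W-I=\sum_iQ_i-n$. If $\theta>0$, then $I<\epsilon n$, and so
\[
L(W-I)\le\lambda n-\sum_j\mu_jX_j\le-2\delta n+\mumax I\le-\delta n .
\]
Finally, $h'$ is Lipschitz with constant $1/(\epsilon n)$, so Taylor's formula gives $Lh(I)\le-\theta\,LI+\omega/(2\epsilon)$. Therefore
\begin{equation}\label{eq-step2}
\begin{split}
L\big(W+h(I)\big)&\le(1-\theta)\,LW+\theta\,L(W-I)+C\\
&\le(1-\theta)(aK-M)-\theta\delta n+C .
\end{split}
\end{equation}

Adding \eqref{eq-step1} and \eqref{eq-step2} gives $LG\le C-(1-\theta)\Gamma-\theta\delta n$. Since $\Gamma\le\omega n$ and $\delta\le\omega$, the lemma holds with $c=\delta/\omega$.
\end{proof}

\section{System under PULL-1}
\label{sec-unit}

For either version of PULL, define a function of the matrix $(I_{r,j})$ by
\[
F=\sum_j\log\Big[X_j!\Big(\frac{\mu_j}{\lambda n}\Big)^{X_j}\Big]
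-\sum_r\log\frac{I_r!}{\prod_jI_{r,j}!},
\]
where $X_j=\beta_jn-\sum_rI_{r,j}$. Put $p^+_{r,j}=(I_{r,j}+1)/(I_r+1)$ and $q_j^+=q_j+\mu_j/(\lambda n)$. Cancelling factorials, we see that the increment of $F$ equals
\begin{equation}\label{eq-incr}
\log\frac{p^+_{r,j}}{q_j}\quad\text{when $I_{r,j}$ increases by one},\qquad
\log\frac{q_j^+}{p_{r,j}}\quad\text{when $I_{r,j}$ decreases by one}.
\end{equation}
Whenever such a move is possible, the numerator and the denominator lie in $[1/(Cn),C]$. So all increments of $F$ are at most $C\log n$ in absolute value.

The next lemma explains the choice of $F$. It is needed only for Theorem~\ref{thm-split}(ii).

\begin{lem}\label{lem-product}
Under PULL-1, the stationary distribution of $(I_{r,j})$ is proportional to $e^{-F}$. Given $I$, the vector $(I_1,\dots,I_R)$ is uniform on the set of non-negative integer vectors with sum $I$.
\end{lem}

\begin{proof}
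Here $Y_j=0$, so $(I_{r,j})$ is a Markov chain. A move that increases $I_{r,j}$ has rate $aq_j$, and the reverse move has rate $ap^+_{r,j}$. By \eqref{eq-incr}, $e^{-F}$ satisfies detailed balance.

Now fix the totals $I_r$ and $m_j=\sum_rI_{r,j}$. The latter determine the $X_j$. The sum of $\prod_r\big(I_r!/\prod_jI_{r,j}!\big)$ over all matrices with these totals is $I!/\prod_jm_j!$. Indeed, both count the words of length $I$ with $m_j$ letters $j$, the former by cutting the word into blocks of lengths $I_1,\dots,I_R$. This number depends on $(I_1,\dots,I_R)$ only through $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm-stab}}
\label{sec-stab}

With $G$ and $c$ from Lemma~\ref{lem-G}, let
\[
V=\sum_iW_i^2+\frac{G^2}{cn}.
\]
Each $W_i$ increases at rate at most $aK/n$. When positive, it decreases at the service rate of server $i$. Hence
\[
L\sum_iW_i^2\le2W\Big(\frac{aK}{n}-\mumin\Big)+\Gamma .
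\]
The jumps of $G$ are bounded and $W\le G\le W+Cn$, so Lemma~\ref{lem-G} gives
\[
L(G^2)\le2G\,LG+Cn\le2G\,(C-c\,aK)+Cn\le2W(C-c\,aK)+Cn .
\]
In $LV$ the two terms containing $WK$ cancel. Thus, for all sufficiently large $n$,
\begin{equation}\label{eq-V}
LV\le2W\Big(\frac Cn-\mumin\Big)+\Gamma+C\le-\mumin W+\Gamma+C .
\end{equation}
Since $\Gamma\le\omega n$ and the sets $\{W\le\text{const}\}$ are finite, the chain is ergodic by (F1). Applying (F2) to $G$ gives
\begin{equation}\label{eq-Gamma}
\E\Gamma\le C,\qquad\text{and hence}\qquad \E K\le C/n .
\end{equation}
Applying (F2) to $V$ then gives $\E W\le C$. A customer can wait or be blocked only if its router is empty. Poisson arrivals see time averages, so this has probability at most $\E K/R$. \qed

\section{Proof of Theorem~\ref{thm-limit}}
\label{sec-limit}

We first show that, at every router, the proportion of messages from pool $j$ matches the relative service rate of that pool.

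\begin{lem}\label{lem-pq}
Under PULL, $\E|p_{r,j}-q_j|\to0$ as $n\to\infty$, for all $r$ and $j$.
\end{lem}

\begin{proof}
The number $I_r$ increases at rate at most $\mumax n/R$ and, when positive, decreases at rate at least $a$. So (F2) for $g=\ind\{I_r\le k\}$ gives $\pr\{I_r=k+1\}\le(\mumax/\lambda)\,\pr\{I_r=k\}$. Since $\pr\{I_r=0\}\le\E K\to0$, it follows that $I_r\to\infty$ in probability.

Now consider $LF$. If we ignore (T4) and replace the rates in (T1) by $aq_j$, the rates change by at most $aK+M=\Gamma$ in total. So, by \eqref{eq-incr},
\begin{equation}\label{eq-LF}
LF\le a\sum_{r,j}\Big[q_j\log\frac{p^+_{r,j}}{q_j}+p_{r,j}\log\frac{q^+_j}{p_{r,j}}\Big]+C\,\Gamma\log n ,
\end{equation}
where a term with a zero coefficient is read as zero. We have $p^+_{r,j}\le p_{r,j}+1/(I_r+1)$, and $q_j^+\le q_j+C/(I_r+1)$ because $I_r\le n$. Also $p_{r,j}$ and $q_j$ are at most $C$. Using $y\log(z/y)\le2\sqrt{yz}-2y$ and $\sqrt{y+z}\le\sqrt y+\sqrt z$, we bound the bracket in \eqref{eq-LF} by
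\[
-2\big(\sqrt{p_{r,j}}-\sqrt{q_j}\big)^2+\frac{C}{\sqrt{I_r+1}} .
\]
For fixed $n$ the function $F$ is bounded, so $\E LF=0$. Dividing by $a$ and using \eqref{eq-Gamma}, we get
\[
\sum_{r,j}\E\big(\sqrt{p_{r,j}}-\sqrt{q_j}\big)^2\le C\sum_r\E\frac{1}{\sqrt{I_r+1}}+\frac{C\log n}{n}\ \longrightarrow\ 0 .
\]
Since $|p_{r,j}-q_j|\le C|\sqrt{p_{r,j}}-\sqrt{q_j}|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Let $(x,\xi)$ be a subsequential limit of $s^n(\infty)$. Put $\xi_r=\sum_j\xi_{r,j}$ and $\sigma=\sum_r\xi_r$. Since $\E Y_j\le\E W\le C$, we have $x_{k,j}=0$ almost surely for $k\ge2$.

Before the limit, $I_{r,j}=p_{r,j}I_r$, and $\sum_jp_{r,j}=1$ except on the event $\{I_r=0\}$, whose probability vanishes. By Lemma~\ref{lem-pq}, we may replace $p_{r,j}$ by $q_j=\mu_jx^n_{1,j}/\lambda$ when passing to the limit. Thus, almost surely,
\begin{equation}\label{eq-limit}
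\xi_{r,j}=\frac{\mu_jx_{1,j}}{\lambda}\,\xi_r,\qquad\quad \sum_j\mu_jx_{1,j}=\lambda .
\end{equation}
Summing the first identity over $r$ gives $\beta_j-x_{1,j}=\sigma\mu_jx_{1,j}/\lambda$, that is, $x_{1,j}=\beta_j/(1+\sigma\mu_j/\lambda)$. The second identity now forces $\sigma=\sigma^*$, and so $x_{1,j}=\nu_j$ by \eqref{eq-nu}. With $U_r=\xi_r/\sigma^*$, the first identity becomes $\xi_{r,j}=U_r(\beta_j-\nu_j)$. Hence $(x,\xi)=s^*(U)$.

The stationary distribution is unique, so it is invariant under permutations of the routers. Therefore $U$ is exchangeable, and $\E U_r=1/R$. The remaining claims follow by compactness and bounded convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm-split}}
\label{sec-split}

(i) Fix a router $r$ and an integer $k$. Let $H=RI_r-I$ and $g=|H-k|$.

Suppose $K=0$. Then all routers gain messages at one common rate and lose them at the common rate $a$, so $LH=0$. By convexity, $Lg\ge0$. If moreover $H=k$, then $Lg\ge a$, because no event decreases $g$ and an arrival at router $r$ increases it by $R-1\ge1$. If instead $K\ge1$, we use the trivial bound $Lg\ge-R\omega n$. In all cases,
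\[
Lg\ge a\,\ind\{H=k\}-CnK ,
\]
with $C$ independent of $k$. Since $\E Lg=0$, \eqref{eq-Gamma} gives
\[
\pr\{H=k\}\le C\,\E K\le C/n .
\]
Hence $\pr\{b<H/n<b'\}\le C(b'-b+1/n)$ for all $b<b'$. Along the subsequence considered, $H/n\Rightarrow\sigma^*(RU_r-1)$. So this limit falls in any open interval $(b,b')$ with probability at most $C(b'-b)$, which means that $U_r$ has a bounded density.

(ii) Along the subsequence, $I/n\Rightarrow\sigma^*>0$ and $(I_1,\dots,I_R)/I\Rightarrow U$. By Lemma~\ref{lem-product}, given $I$ the latter vector is uniform on the points of the simplex with denominator $I$. As $I\to\infty$, this distribution converges to the uniform distribution on the simplex. \qed

\section{Conclusions}
\label{sec-concl}

The performance guarantees that \cite{St17} claims for PULL are true in full generality, and they follow from the drifts of the three functions $G$, $V$ and $F$. The claim that the routers balance their messages automatically is not true. While no router is empty, the differences between their stocks have no drift, and they spread out on the scale $n$. The algorithm works nevertheless, because a given router is empty only for a fraction $O(1/n)$ of the time.

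One question is left open. Under PULL-2 with $R\ge2$ we have not identified the law of the shares $U$, nor shown that it is the same along all subsequences. The queue length limit, the pool occupancies and the bound on waiting and blocking do not depend on the answer.

\end{document}
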